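\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{con}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\Z_p}
\newcommand{\Zpx}{\Z_p^\times}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\pfrak}{\mathfrak{p}}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{Fib}

\title[Dirichlet $J$-spectra and denominators of $L$-values]{Dirichlet $J$-spectra and denominators\\ of $L$-values via one Adams operation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55Q50; Secondary 11B68, 55P42.}

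\begin{document}

\begin{abstract}
Zhang attached a spectrum to every primitive Dirichlet character. For prime power conductors, he proved that its homotopy groups record the denominators of special values of the Dirichlet $L$-function, up to a factor dividing $2$.

We give a short proof that treats all exponents of the conductor at once and does not use Carlitz's congruences. Both sides are identified with the quotient of one ring by one explicit element. The factor dividing $2$ turns out to be trivial except in weight one, for characters of odd conductor and $2$-power order. In that case the original statement needs a correction, which we supply.

\smallskip
\noindent\textbf{Keywords.} Generalized Bernoulli numbers, Adams operations, $J$-spectra.
\end{abstract}
\maketitle
\tableofcontents

The denominators of Bernoulli numbers entered stable homotopy theory with Adams' work on the $J$-homomorphism \cite{Ada66}. In terms of the $KU$-local sphere $J$, the connection reads
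\[
\pi_{4k-1}(J)\cong \Z/D_{2k},\qquad D_{2k}=\text{the denominator of }B_{2k}/4k,\quad k\geq 1;
\]
see \cite{Bou79}. There is a simple reason for it. At each prime $p$, both sides equal $\Zp/(g^{2k}-1)$ for a suitable integer $g$. On the left, this group is the cokernel of the operation $\psi^g-1$.

Now let $\chi$ be a primitive Dirichlet character of conductor $N=p^v>1$, and let $\Z[\chi]$ be the ring generated by its values. For $k\geq1$ we have $L(1-k,\chi)=-B_{k,\chi}/k$. When $(-1)^k=\chi(-1)$, the twisted version of $D_{2k}$ is the denominator ideal
\[
\Dcal_{k,\chi}=\Bigl\{r\in\Z[\chi] \Bigm| r\cdot\frac{B_{k,\chi}}{2k}\in\Z[\chi]\Bigr\}.
\]
The twisted version of $J$ is the \textbf{Dirichlet $J$-spectrum} of Zhang \cite{Zha22},
\[
J(N)^{h\chi}=\map\bigl(M(\Z[\chi]),J(N)\bigr)^{h(\Z/N)^\times},
\]
whose ingredients are recalled in Section \ref{sec:con}. The purpose of this paper is to show that the classical reasoning survives the twist, as in Table \ref{tab}.

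\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccc}\hline
\textbf{Denominator of} & \textbf{Common $p$-primary part} & \textbf{Homotopy group}\\\hline
$B_{2k}/4k$ & $\Zp/(g^{2k}-1)$ & $\pi_{4k-1}(J)$\\
$B_{k,\chi}/2k$ & $(\Z[\chi]\otimes\Zp)/(\chi(g)g^k-1)$ & $\pi_{2k-1}\bigl(J(N)^{h\chi^{-1}}\bigr)$\\\hline
\end{tabular}
\medskip
\caption{The classical and the twisted comparisons}\label{tab}
\end{table}

Fix a positive odd primitive root $g$ modulo $p^2$ if $p$ is odd, and let $g=5$ if $p=2$. For an integer $k$ with $(-1)^k=\chi(-1)$, the element $\chi(g)g^k-1$ is nonzero. Let $\Ical_{k,\chi}$ be the kernel of the surjection from $\Z[\chi]$ onto the finite ring $(\Z[\chi]\otimes\Zp)/(\chi(g)g^k-1)$. Following the introduction of \cite{Zha22}, put $\ell(\chi)=\ell$ if the order of $\chi$ is a power of a prime $\ell\neq p$, and $\ell(\chi)=1$ otherwise.

\begin{thm*}[\ref{thm:main}]
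Let $k$ be an integer with $(-1)^k=\chi(-1)$. Unless $(k,\ell(\chi))=(1,2)$, we have
\[
\pi_{2k-1}\Bigl(J(N)^{h\chi}\Bigl[\frac{1}{\ell(\chi)}\Bigr]\Bigr)\cong\Z[\chi]/\Ical_{|k|,\chi^{-1}},
\qquad\text{and}\qquad \Ical_{k,\chi}=\Dcal_{k,\chi}\ \text{ if }k\geq1.
\]
If $(k,\ell(\chi))=(1,2)$, the homotopy group has in addition a nonzero rational summand, and $2\Ical_{1,\chi}\subseteq\Dcal_{1,\chi}\subseteq\Ical_{1,\chi}$.
\end{thm*}

This is the main theorem of \cite{Zha22}, stated there in the introduction and as the second theorem of \S4.4. Our version is sharper when $N>2p$, where the original compares the two ideals only up to a divisor of $(2)$. The exception at $(k,\ell(\chi))=(1,2)$ is not mentioned in the original statement, but it cannot be avoided. For the $p$-completed spectrum, which is the one treated in Zhang's proof, the formula for the homotopy groups holds without exception. See Remark \ref{rem:exception}.

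Zhang's proof splits the $p$-completed Moore spectrum into pieces indexed by $p$-adic characters, using Cooke's obstruction theory. It then runs spectral sequences in the four cases $N=p$, $N=p^v$, $N=4$ and $N=2^v$, and checks each answer against a congruence of Carlitz \cite{Car59}. That route yields more than the theorem above, namely all homotopy groups for all conductors. We do not reprove those computations or the other results of \cite{Zha22}. Carlitz's theorem is also the arithmetic input to Salch's formula for the $KU$-local mod $p$ Moore spectrum \cite{Sal23}, and it appears in the study of Eisenstein congruences in \cite{Zha20}. Elmanto and Zhang \cite{EZ24} obtain numerators as well, from algebraic $K$-theory and the Quillen--Lichtenbaum conjecture.

The proof given here has two short halves.
\begin{itemize}
\item We leave the Moore spectrum in one piece. The $p$-primary factor of $J(N)^{h\chi}$ is then the fiber of a single self-map $g-1$, whose cokernel is visibly the middle entry of Table \ref{tab}. The only other possible factor, at $\ell(\chi)$, is handled by Atiyah's completion theorem.
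\item We multiply the integers $1,\dots,m-1$ by $g$ and reduce them modulo $2m$, as in Gauss's lemma. A sum over the result shows that $(\chi(g)g^k-1)B_{k,\chi}/2k$ is $p$-integral. A product over the same result shows that it is a unit wherever this is needed.
\end{itemize}

Several of the ingredients are borrowed. The cokernel of $\chi(g)-g^k$ occurs in \cite[\S\S4.1--4.2]{Zha22} for the higher prime powers. The appearance of $\Sigma^2KO$ at $p=2$ and of classifying spaces at $\ell(\chi)$ is also taken from \cite[\S\S4.2--4.3]{Zha22}. The sum in the second step is a form of Voronoi's congruence \cite{Vor90,Joh75}, and the product is a form of Lerch's formula for Fermat quotients \cite{Ler05}. The arithmetic statement itself is known in substance from \cite{Car59} and the theory of $p$-adic $L$-functions \cite[Chapter 7]{Was97}. What is new is the uniform, direct comparison.

\subsection*{Notations and conventions}
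\begin{itemize}
\item The character $\chi$, its conductor $N=p^v$ and the integer $g$ are fixed throughout. Note that $N>2$. We put $\chi(a)=0$ when $p\mid a$.
\item We write $G=(\Z/N)^\times$, $R=\Z[\chi]$, $R_p=R\otimes\Zp$ and $\ell=\ell(\chi)$. The order of $\chi$ is $n>1$.
\item The group $G$ is generated by $g$ and $-1$, and by $g$ alone if $p$ is odd. If $m>1$ is a power of $p$, the choice of $g$ gives
\begin{equation}\label{eq:g}
g^{\phi(m)}=1+2mw\qquad\text{for some }w\in\Zpx.
\end{equation}
\item Let $d$ be the value at $1$ of the $n$-th cyclotomic polynomial. Thus $d=q$ if $n$ is a power of a prime $q$, and $d=1$ otherwise. For a primitive $n$-th root of unity $\zeta$, the element $\zeta-1$ divides $d$ in $R$.
\item $KU_q$ and $KO_q$ denote the $q$-complete $K$-theory spectra. Group actions on spectra are homotopy coherent (Borel) actions.
\end{itemize}

\section{Dirichlet characters and Bernoulli numbers}\label{sec:nt}

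The generalized Bernoulli numbers are defined by
\[
F_\chi(t)=\sum_{a=1}^N\frac{\chi(a)te^{at}}{e^{Nt}-1}=\sum_{k\geq0}B_{k,\chi}\frac{t^k}{k!}.
\]
Since $\chi$ is nontrivial, $B_{0,\chi}=0$ and $F_\chi(-t)=\chi(-1)F_\chi(t)$. In this section we fix $k\geq1$ with $(-1)^k=\chi(-1)$, so that $B_{k+1,\chi}=0$. We write
\[
\beta=\frac{B_{k,\chi}}{2k},\qquad \theta(a)=\chi(a)a^k.
\]
The function $\theta\colon\Z\to R$ is even and completely multiplicative.

\subsection{Denominators away from $p$}

\begin{lem}\label{lem:away}
We have $2\beta\in R[1/p]$. If $k\geq2$, then $\beta\in R[1/p]$.
\end{lem}
\begin{proof}
Put $x=e^t$ and cancel a factor $x-1$, using $\sum_a\chi(a)=0$. This gives
\[
f:=\frac{F_\chi(t)}{t}=\frac{P(x)}{1+x+\dots+x^{N-1}},\qquad P\in R[x].
\]
Hence $f$ lies in $\Lambda=R[1/p][[x-1]]$. The operator $\partial=d/dt=x\,d/dx$ preserves $\Lambda$, and $B_{j,\chi}/j$ is the value of $\partial^{j-1}f$ at $x=1$. This proves the first claim.

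The operator $\partial^2-\partial=x^2\,d^2/dx^2$ maps $\Lambda$ into $2\Lambda$. Applying it to $\partial^{k-2}f$, we get the Kummer congruence $B_{k,\chi}/k\equiv B_{k+1,\chi}/(k+1)=0$ modulo $2R[1/p]$.
\end{proof}

\subsection{Denominators at $p$}

Let $m\geq N$ be a power of $p$. For $0<a<m$, write
\[
ga=r_a+2mt_a,\qquad r_a,t_a\in\Z,\quad 0<|r_a|<m.
\]
This is possible because $g$ is prime to $2m$. For the same reason, $a\mapsto|r_a|$ is a permutation of $\{1,\dots,m-1\}$, and $p\mid r_a$ if and only if $p\mid a$. Put
\[
T_m=\sum_{0<a<m}t_a\,\chi(r_a)\,r_a^{k-1}\in R.
\]

\begin{lem}\label{lem:sum}
As $m\to\infty$, the elements $T_m$ converge $p$-adically to $(\theta(g)-1)\beta$. If $k=1$, they are all equal to $(\theta(g)-1)\beta$.
\end{lem}
\begin{proof}
Let $S_m=\sum_{0<a<m}\theta(a)$. Since $\theta$ is even, $S_m=\sum_a\theta(r_a)$. The binomial theorem gives
\[
\theta(g)S_m=\sum_{0<a<m}\chi(r_a)(r_a+2mt_a)^k\equiv S_m+2kmT_m\pmod{m^2R}.
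\]
Therefore $(\theta(g)-1)S_m/2km-T_m$ tends to zero. On the other hand, comparing coefficients in $\sum_{0<a<m}\chi(a)e^{at}=F_\chi(t)(e^{mt}-1)/t$ gives
\[
\frac{S_m}{m}=\sum_{i=1}^k\binom{k}{i}B_{i,\chi}\frac{m^{k-i}}{k-i+1},
\]
which tends to $B_{k,\chi}$. For $k=1$, the congruence is an equality and $S_m/m=B_{1,\chi}$.
\end{proof}

\begin{lem}\label{lem:prod}
The sum $\sum t_a/r_a$, taken over the $0<a<m$ prime to $p$, lies in $\Zpx$.
\end{lem}
\begin{proof}
Multiply the equations $ga=r_a(1+2mt_a/r_a)$ over these $a$, and cancel $\prod r_a=\pm\prod a$. By \eqref{eq:g},
\[
\pm(1+2mw)=\prod\Bigl(1+2m\frac{t_a}{r_a}\Bigr)\equiv1+2m\sum\frac{t_a}{r_a}\pmod{4m^2\Zp}.
\]
Reduction modulo $2m\Zp$ shows that the sign is $+$. So the sum is congruent to the unit $w$ modulo $p$.
\end{proof}

\begin{thm}\label{thm:arith}
We have $2\Ical_{k,\chi}\subseteq\Dcal_{k,\chi}\subseteq\Ical_{k,\chi}$, and $\Dcal_{k,\chi}=\Ical_{k,\chi}$ unless $(k,\ell)=(1,2)$.
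\end{thm}
\begin{proof}
Let $\pfrak$ be a prime of $R$ above $p$. By Lemma \ref{lem:sum}, $(\theta(g)-1)\beta$ is integral at $\pfrak$. If $\theta(g)-1\notin\pfrak$, it follows that $\beta$ is integral at $\pfrak$. Suppose instead that $\theta(g)\equiv1\pmod\pfrak$. Modulo $\pfrak$, the function $\theta$ is a character of $G$ that is trivial on $g$ and $-1$. It is therefore trivial, and
\[
T_m\equiv\sum_{p\nmid a}\frac{t_a}{r_a}\not\equiv0\pmod\pfrak
\]
by Lemma \ref{lem:prod}. Hence the limit $(\theta(g)-1)\beta$ is a unit at $\pfrak$. In both cases, the exponent of $\pfrak$ in $\Dcal_{k,\chi}$ is the valuation of $\theta(g)-1$. Thus $\Ical_{k,\chi}$ is the $p$-primary part of $\Dcal_{k,\chi}$.

By Lemma \ref{lem:away}, the remaining part divides $(2)$, and it is trivial if $k\geq2$ or $p=2$. Finally let $k=1$ and let $p$ be odd. Then $(\theta(g)-1)\beta\in R$ by Lemma \ref{lem:sum}, and $\theta(g)-1\equiv\chi(g)-1\pmod2$. As $\chi(g)$ is a primitive $n$-th root of unity, $\chi(g)-1$ divides $d$, which is odd unless $\ell=2$. So $\beta$ is integral at the primes above $2$ unless $\ell=2$.
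\end{proof}

\section{From $K$-theory to the $K(1)$-local sphere}\label{sec:k}

\subsection{Adams operations}

The following standard facts are all that we quote from topology. None of them involves Dirichlet characters or Bernoulli numbers.

\begin{thm}\label{thm:std}
Let $q$ be a prime.
\begin{enumerate}
\item \textup{(\cite{GH04}, \cite[\S5.3]{Rog08})} The group $\Z_q^\times$ acts on $KU_q$ by Adams operations, and $\psi^a$ is multiplication by $a^k$ on $\pi_{2k}KU_q=\Z_q$. We have $KU_q^{h\{\pm1\}}\simeq KO_q$, and the cofiber of $KO_q\to KU_q$ is $\Sigma^2KO_q$. Also $\pi_{4j}KO_q=\Z_q$ and $\pi_{4j-1}KO_q=0$.
\item \textup{(\cite[\S4]{Bou79})} There is an integer $c>1$ prime to $q$ such that $L_{KU/q}S^0$ is the fiber of $\psi^c-1\colon KO_q\to KO_q$.
\item \textup{(\cite{DH04})} For an open subgroup $U\subseteq\Z_q^\times$, the continuous homotopy fixed point spectrum $KU_q^{hU}$ is $K(1)$-local. It has a $\Z_q^\times/U$-action and a $\Z_q^\times$-equivariant map to $KU_q$. The functor $\pi_*L_{K(1)}(KU\wedge-)$ takes this map to the inclusion
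\[
C(\Z_q^\times/U,\pi_*KU_q)\subseteq C(\Z_q^\times,\pi_*KU_q)
\]
of groups of continuous functions, on which $\Z_q^\times$ acts by translation.
\item \textup{(\cite{Ati61})} For a finite abelian group $A$, we have $KU_q^1(BA)=0$. The $\Z_q$-module $KU_q^0(BA)$ is free on the characters $\lambda$ of $A$ of $q$-power order, and $\psi^c\lambda=\lambda^c$ for integers $c$ prime to $q$.
\end{enumerate}
\end{thm}

\subsection{A discrete model at level $N$}

Put $J_p=KU_p^{h(1+N\Zp)}$, with its $G$-action. Let $\Delta=\{\pm1\}$ if $p=2$, and let $\Delta$ be trivial if $p$ is odd. The discrete group
\[
\Gamma=\Delta\times g^{\Z}\subseteq\Zpx
\]
surjects onto $G$. The kernel $\Gamma_0$ is generated by $u=g^{\phi(N)}$ if $p$ is odd, and by $u=5^{N/4}$ if $p=2$. By \eqref{eq:g}, $u$ is a topological generator of $1+N\Zp\cong\Zp$.

\begin{lem}\label{lem:discrete}
There is a $G$-equivariant equivalence $J_p\simeq KU_p^{h\Gamma_0}$. The action of $G$ on $\pi_*J_p\otimes\Q$ is trivial.
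\end{lem}
\begin{proof}
The $\Gamma$-equivariant map $J_p\to KU_p$ induces a $G$-equivariant map from $J_p$ to $KU_p^{h\Gamma_0}=\fib(\psi^u-1)$. On each coset of $1+N\Zp$, the operator $u-1$ is the difference operator on $C(\Zp,\pi_*KU_p)$. This operator is surjective by Mahler's expansion, and its kernel consists of the constants. By Theorem \ref{thm:std}(3), our map is a $K(1)$-equivalence. Both spectra are $K(1)$-local, so it is an equivalence.

For $k\neq0$, the map $\psi^u-1$ is bijective on $\pi_{2k}KU_p\otimes\Q$. So only $\pi_0KU_p$ contributes to $\pi_*J_p\otimes\Q$, and the abelian group $\Gamma$ acts trivially on it.
\end{proof}

\section{Construction and splitting of the Dirichlet $J$-spectra}\label{sec:con}

\subsection{The homotopy eigen-spectra}

We recall the definitions from \cite[\S3]{Zha22}, where the model of the Moore spectrum is credited to Rezk.

\begin{con}
For primes $q\neq p$, let $J_q=L_{KU/q}S^0$. Let $G$ act trivially on these spectra and on $S^0_\Q$. The spectrum $J(N)$, with its $G$-action, is the pullback
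\begin{equation}\label{eq:square}
\begin{tikzcd}
J(N)\arrow[r]\arrow[d]&\prod_qJ_q\arrow[d]\\
S^0_\Q\arrow[r]&\bigl(\prod_qJ_q\bigr)_\Q.
\end{tikzcd}
\end{equation}
Let $C_n$ be the image of $\chi$. If $n$ is a power of a prime $q$, the Moore spectrum $M=M(\Z[\chi])$ is
\begin{equation}\label{eq:moore}
M=\fib\bigl(\Sigma^\infty_+C_n\longrightarrow\Sigma^\infty_+(C_n/C_q)\bigr).
\end{equation}
In general, $M$ is the smash product of these spectra over the Sylow subgroups of $C_n$. The group $G$ acts through $\chi$. Forgetting the action, $M$ is a finite wedge of copies of $S^0$. We have $\pi_0M\cong R$, with $a\in G$ acting as $\chi(a)$. For a spectrum $Y$ with $G$-action, put
\[
Y^{h\chi}=\map(M,Y)^{hG}.
\]
\end{con}

The functor $Y\mapsto Y^{h\chi}$ preserves limits. Note that $\pi_*\map(M,Y)=\Hom(R,\pi_*Y)$. On this $R$-module, $a\in G$ acts by $\chi^{-1}(a)$ times its action on $\pi_*Y$.

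\subsection{Local factors}

\begin{lem}\label{lem:vanish}
If $G$ acts trivially and $d$ acts invertibly on $\pi_*Y$, then $Y^{h\chi}$ is contractible.
\end{lem}
\begin{proof}
Choose $a\in G$ such that $\chi(a)$ has order $n$. Since $G$ is abelian, $a-1$ is an equivariant self-map of $\map(M,Y)$. On homotopy groups it is multiplication by $\chi^{-1}(a)-1$, which divides $d$. So it is an equivalence, and it induces an equivalence on $Y^{h\chi}$. But a central element of $G$ induces the identity on homotopy fixed points, so this equivalence is null.
\end{proof}

\begin{prop}\label{prop:split}
We have $J(N)^{h\chi}\simeq J_p^{h\chi}\times J_\ell^{h\chi}$, where the second factor is omitted if $\ell=1$.
\end{prop}
\begin{proof}
Apply $(-)^{h\chi}$ to \eqref{eq:square}. The bottom row becomes contractible by Lemmas \ref{lem:discrete} and \ref{lem:vanish}. Hence $J(N)^{h\chi}\simeq\prod_qJ_q^{h\chi}$. The factors with $q\neq p,\ell$ are contractible, again by Lemma \ref{lem:vanish}.
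\end{proof}

\section{Computations of the local factors}\label{sec:comp}

\subsection{The factor at $p$}

\begin{prop}\label{prop:p}
For every integer $k$ with $(-1)^k=\chi(-1)$,
\[
\pi_{2k-1}\bigl(J_p^{h\chi}\bigr)\cong R_p/(\chi^{-1}(g)g^k-1)=R/\Ical_{k,\chi^{-1}}.
\]
\end{prop}
\begin{proof}
Let $X=\map(M,KU_p)$, with the diagonal action of $\Gamma$. As $\Gamma_0$ acts trivially on $M$, Lemma \ref{lem:discrete} gives
\begin{equation}\label{eq:fiber}
J_p^{h\chi}\simeq(X^{h\Gamma_0})^{hG}\simeq X^{h\Gamma}\simeq\fib\bigl(g-1\colon X^{h\Delta}\to X^{h\Delta}\bigr).
\end{equation}
We have $\pi_{2k-1}X=0$, and $a\in\Gamma$ acts on $\pi_{2k}X=\Hom(R,\Zp)$ as $\chi^{-1}(a)a^k$. This $R_p$-module is free of rank one, because $\Hom(R,\Z)$ is isomorphic to a fractional ideal of $R$, and $R_p$ is a product of discrete valuation rings. By the long exact sequence of \eqref{eq:fiber}, it suffices to show that
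\[
\pi_{2k-1}X^{h\Delta}=0\qquad\text{and}\qquad\pi_{2k}X^{h\Delta}\cong\pi_{2k}X\ \text{ compatibly with }g.
\]
For odd $p$ there is nothing to prove, since $\Delta$ is trivial.

Let $p=2$, so that $n$ is a power of $2$. By \eqref{eq:moore}, $M$ is $\Delta$-equivariantly a sum of copies of one spectrum $M_0$. Namely, $M_0=S^0$ if $\chi$ is even, and $M_0=\fib(\Sigma^\infty_+\Delta\to S^0)$ if $\chi$ is odd. By Theorem \ref{thm:std}(1), $\map(M_0,KU_2)^{h\Delta}$ is $KO_2$ in the first case and $\Sigma^2KO_2$ in the second. Since $k$ has the parity of $\chi$, this spectrum has $\pi_{2k-1}=0$ and $\pi_{2k}=\Z_2$ in both cases.

The forgetful map from this $\Z_2$ to $\pi_{2k}\map(M_0,KU_2)=\Z_2$ is nonzero, since its composite with the transfer is $1+(-1)^k\chi(-1)=2$. It is the same map on every summand. Hence the $g$-equivariant map $\pi_{2k}X^{h\Delta}\to\pi_{2k}X$ is injective, with image $\varepsilon\pi_{2k}X$ for some $\varepsilon\in\{1,2\}$. Division by $\varepsilon$ gives the required isomorphism.
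\end{proof}

\subsection{The factor at $\ell$}

\begin{prop}\label{prop:l}
Suppose $\ell>1$. Then $\pi_{2k-1}(J_\ell^{h\chi})[1/2]=0$ for every integer $k\neq1$. If $\ell=2$, then $\pi_1(J_\ell^{h\chi})[1/2]\neq0$.
\end{prop}
\begin{proof}
Let $G_0=\ker\chi$ and $G_1=\ker\chi^\ell$. For $Y$ with trivial action, \eqref{eq:moore} gives a cofiber sequence
\[
\map(\Sigma^\infty_+BG_1,Y)\longrightarrow\map(\Sigma^\infty_+BG_0,Y)\longrightarrow Y^{h\chi}.
\]
Take $Y=KU_\ell$. Characters of $\ell$-power order extend from $G_0$ to $G_1$, so the first map is surjective on homotopy groups by Theorem \ref{thm:std}(4). Therefore
\[
\pi_{2k}KU_\ell^{h\chi}=0,\qquad\pi_{2k-1}KU_\ell^{h\chi}\subseteq KU_\ell^0(BG_1)\otimes_{\Z_\ell}\pi_{2k-2}KU_\ell.
\]
Let $c$ be as in Theorem \ref{thm:std}(2) for $q=\ell$. On the torsion-free group on the right, $\psi^c$ is $c^{k-1}$ times an operator of finite order. So $\psi^c-1$ is injective there when $k\neq1$.

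After inverting $2$, complexification embeds $\pi_*KO_\ell^{h\chi}$ in $\pi_*KU_\ell^{h\chi}$, compatibly with $\psi^c$. The long exact sequence from Theorem \ref{thm:std}(2) then identifies $\pi_{2k-1}(J_\ell^{h\chi})[1/2]$ with the kernel of $\psi^c-1$ on $\pi_{2k-1}(KO_\ell^{h\chi})[1/2]$. This proves the first claim.

If $\ell=2$, then $\lambda=\chi|_{G_1}$ is a real character of order $2$ that is trivial on $G_0$. The class $1-\lambda$ gives a nonzero element of this kernel for $k=1$.
\end{proof}

\subsection{Comparison with the $L$-values}

\begin{thm}\label{thm:main}
Let $\chi$ be a primitive Dirichlet character of conductor $N=p^v>1$, and let $k$ be an integer with $(-1)^k=\chi(-1)$.
\begin{enumerate}
\item There is an isomorphism of abelian groups
\[
\pi_{2k-1}\Bigl(J(N)^{h\chi}\Bigl[\frac{1}{\ell(\chi)}\Bigr]\Bigr)\cong\Z[\chi]/\Ical_{|k|,\chi^{-1}}\oplus V.
\]
Here $V=0$ unless $(k,\ell(\chi))=(1,2)$, in which case $V$ is a nonzero $\Q$-vector space. If $\ell(\chi)$ is odd, the same holds without inverting it.
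\item If $k\geq1$, then $2\Ical_{k,\chi}\subseteq\Dcal_{k,\chi}\subseteq\Ical_{k,\chi}$. The two ideals $\Dcal_{k,\chi}$ and $\Ical_{k,\chi}$ are equal unless $(k,\ell(\chi))=(1,2)$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) is Theorem \ref{thm:arith}. For (1), consider the two factors in Proposition \ref{prop:split}. By Proposition \ref{prop:p}, the first contributes the finite $p$-group $R/\Ical_{k,\chi^{-1}}$, which is unchanged by inverting $\ell$. The ideal $\Ical_{-k,\chi^{-1}}=\Ical_{k,\chi}$ is the complex conjugate of $\Ical_{k,\chi^{-1}}$, so we may replace $k$ by $|k|$.

The second factor is $\ell$-local. If $\ell>1$ is odd, then $\chi$ is even and so $k\neq1$. Since $2$ is already invertible on this factor, it contributes nothing by Proposition \ref{prop:l}. If $\ell=2$, its contribution after inverting $2$ is a $\Q$-vector space. By Proposition \ref{prop:l}, this space is nonzero exactly when $k=1$.
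\end{proof}

\begin{rem}\label{rem:exception}
Both exceptions already occur for $N=3$.
\begin{enumerate}
\item The summand $V$ comes from copies of $\Z_2$ in $\pi_1(J(N)^{h\chi})$, which can also be seen in the tables of \cite[\S4.4]{Zha22}. It disappears if the spectrum is completed at $p$. It also disappears if $\ell(\chi)$ is inverted in $J(N)$ before the eigen-spectrum is formed, since the proof of Proposition \ref{prop:split} gives $(J(N)[1/\ell])^{h\chi}\simeq J_p^{h\chi}$. Under either reading, Proposition \ref{prop:p} gives Zhang's formula for every $k$ of the right parity.
\item For $N=3$ we have $B_{1,\chi}/2=-1/6$, so $\Dcal_{1,\chi}=(6)$ while $\Ical_{1,\chi}=(3)$. The statement in the introduction of \cite{Zha22} allows for this factor. The exact equality asserted for prime conductors in \cite[\S4.4]{Zha22} has to exclude the case $|k|=1$, $\ell(\chi)=2$, and Theorem \ref{thm:main} proves it for all other $k\neq0$. For $k=0$ the ideal $\Dcal_{k,\chi}$ is not defined.
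\end{enumerate}
\end{rem}

\end{document}
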